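\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newenvironment{proof}{\noindent{\bf Proof:}\ }{\hfill$\Box$\medskip}
\newcommand{\hf}{\hat{f}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Short Proof of Quasisymmetric Rigidity\\ for Unimodal Maps of Basic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Jakobson and \'Swi\c{a}tek that conjugate S-unimodal maps with basic dynamics are quasisymmetrically conjugate, with a uniform bound. It rests on the Koebe principle and classical facts about quasiconformal maps.
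\end{abstract}

\section{Introduction}
\subsection{Quasisymmetric rigidity of unimodal maps}

\paragraph{The problem.}
An S-unimodal map with an aperiodic kneading sequence is determined by that sequence up to topological conjugacy. Sullivan's rigidity programme asks whether the conjugacy is quasisymmetric (qs), that is, whether adjacent intervals of equal length have images whose lengths are in a bounded ratio. The best bound is called the qs norm.

\paragraph{Earlier results.}
For a non-recurrent critical point the question was studied by Jakobson and by Jiang, see \cite{Ji}. For quadratic polynomials it was answered by Yoccoz in the non-renormalizable case \cite{Hu}, and in \cite{GS,L2} for all real parameters. Jakobson and \'Swi\c{a}tek \cite{JS} treated smooth maps with \emph{basic dynamics}; see also \cite{JS2}. Lyubich \cite{L1} treated smooth Fibonacci maps and announced an extension to other non-renormalizable types. Clark and van Strien \cite{CS} proved rigidity for a large class of $C^3$ maps. Their proof depends on complex bounds and takes well over a hundred pages.

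\paragraph{What is done here.}
We reprove Theorem 1 of \cite{JS}, including the uniform bound. The original argument complexifies every stage of an inducing construction. It needs boundary refinements, several extensions of each branch, a procedure for gluing adjacent domains, and a count of the gluings that affect a given point. None of this appears below. Nor do we use complex bounds, the general theorem on decay of geometry, or any rigidity theorem.

Instead, a real argument disposes of a bounded number of initial levels. After that one fixed complex extension suffices, and the induction has to control a single number, the maximal dilatation. The results of \cite{JS} on renormalizable maps are not treated.

\paragraph{Borrowed ideas.}
Tangent extensions, the Schwarz lemma for lenses and the pull-back argument are due to Sullivan \cite{Su}. Marking, filling-in and angular squeezing come from \cite{JS}. The work closest in method is \cite{L1}. There one passes to a deep return map, lifts a real qs map to get started, uses only puzzle pieces that meet the real line, and bounds dilatation by sums of lengths. Lemmas \ref{sums} and \ref{dil} follow the pattern of Lemmas 8 and 9 of that paper. Our induction is a form of the spreading principle of \cite{KSS}, and the use of pull-backs of degree two from a fixed scale is familiar from the reluctantly recurrent case of Yoccoz's theorem.

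\subsection{Induced maps}

\paragraph{Assumptions.}
The class $\mathcal C$ consists of maps $f(x)=h(x^2)$ of $[-1,1]$ into itself, where $h$ is a three times differentiable diffeomorphism, the Schwarzian derivative of $f$ is non-positive away from $0$, and the critical value $v=f(0)$ is positive. We use the customary normalization $f(\pm1)=-1$, $f'(-1)>1$. Kneading sequences are assumed \emph{aperiodic}, meaning neither periodic nor preperiodic.

\begin{fact}[\cite{Gu}, \cite{MS}]\label{top}
For such a map the preimages of $0$ are dense. If $f$ and $\hf$ have the same kneading sequence, there is an increasing homeomorphism $H$ with $H\circ f=\hf\circ H$.
\end{fact}

We fix such a pair. The map $H$ is odd. Objects belonging to $\hf$ carry a hat, and whatever is proved for $f$ holds for $\hf$. A constant is \emph{uniform} if it depends only on upper bounds for $|h'|$, $1/|h'|$, $|h''|$ and $1/(f'(-1)-1)$, for both maps. The letter $K$ stands for various uniform constants. The word ``bounded'' and the signs $\lesssim$, $\asymp$ refer to such constants.

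\paragraph{Nice intervals.}
An open interval $W=-W$ is \emph{nice} if the orbit of $\partial W$ never enters $W$. Its \emph{pull-backs of order $n$} are the components of $f^{-n}(W)$. Any two pull-backs are nested or disjoint. The maximal ones are the \emph{landing domains}, and the first landing map sends each of them diffeomorphically onto $W$. The components of the domain of the first return map to $W$ are the \emph{return domains}. The one containing $0$, if there is one, is \emph{central}. It contains every pull-back of positive order that contains $0$.

Let $q>0$ be the fixed point of $f$, and $I=(-q,q)$. The \emph{principal nest} is defined by $W_0=I$, with $W_{k+1}$ the central domain of $W_k$, or the empty set if there is none. Let $X_k$ be the set of points whose orbits never enter $W_k$. By aperiodicity, the critical orbit never meets $\partial W_k$.

\subsection{Maps of basic type}

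\paragraph{The basic construction.}
The construction starts from the first return map to an interval $I_*$. In \cite{JS} this is $I$ or, in one degenerate situation, a smaller interval bounded by a point of period two. We allow any nice $I_*$ with $W_1\subset I_*\subset I$.

At stage $n\ge1$ the induced map has three kinds of branches.
\begin{itemize}
\item Monotone branches, which are diffeomorphisms onto $I_*$.
\item The central branch $f^{s_n}$, with domain $B_n=f^{-1}(O_n)$. Here $O_n\ni v$ is an interval which $f^{s_n-1}$ maps diffeomorphically onto $I_*$.
\item Other folding branches, each a diffeomorphism onto $B_n$ followed by the central branch.
\end{itemize}
Monotone branches may be refined by composing them with the induced map. Suppose that $f^{s_n}(0)$ lies in a monotone domain. Then $B_{n+1}$ is the preimage of that domain under the central branch. Stage $n+1$ is obtained by composing the folding branches with the induced map, repeatedly, until only folds through $B_{n+1}$ remain. The dynamics is \emph{basic} if this is possible at every stage.

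Along any branch of stage $n$, the orbit is in $B_n$ before the stopping time only at the moment when the fold is applied. This is clear for $n=1$, and the compositions just described preserve it. Apply it to the central branch and to the monotone branch at $f^{s_n}(0)$. With $B_0=I_*$ we get
\[ f^j(0)\notin B_n\qquad\text{for } 0<j<s_{n+1},\quad n\ge0. \tag{B}\]
This is the only consequence of basic dynamics that we use. Note that $s_n\to\infty$, so the intervals $B_n$ shrink to $0$ by Fact \ref{top}.

\paragraph{The main result.}\mbox{}

\medskip\noindent{\bf Theorem 1}

\noindent\emph{Let $f,\hf\in\mathcal C$ have the same aperiodic kneading sequence and basic dynamics. Then $H$ is quasisymmetric on $[-1,1]$, and its qs norm is bounded by a uniform constant.}

\paragraph{Comment on the constant.}
In \cite{JS} the normalization at $-1$ is left implicit, and uniform constants are said to depend on the bounds for $h$ alone. The multiplier at $-1$ has to be included. Indeed, for $1<\mu\le2$ consider
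\[ x\mapsto -1+\frac{a(1-x^2)}{1+bx^2},\qquad b=\frac{2a}{\mu}-1,\quad 1\le a\le2 .\]
The Schwarzian derivative is negative, the bounds for $h$ do not depend on $a$ or $\mu$, and the multiplier at $-1$ is $\mu$. For each $\mu$, every aperiodic kneading sequence occurs for some $a$ \cite{MT}. The conjugacy from a map with multiplier $2$ to one with multiplier $\mu$ has H\"older exponent at most $\log\mu/\log2$ at $-1$. So its qs norm tends to infinity as $\mu\to1$.

\paragraph{Plan of the proof.}
Section 2 finds, at a bounded level of the principal nest, an interval $V$ whose return branches are almost affine functions of $x^2$. It reduces the theorem to a statement about $H|V$. Section 3 extends the return map to the plane. Section 4 constructs quasiconformal maps which agree with $H$ on larger and larger subsets of $V$. The $k$-th step costs a factor $\exp(K3^{-k})$ in dilatation.

\section{Real estimates}
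\subsection{Preliminaries}

\paragraph{Relative size.}
The Poincar\'e metric of $T=(a,b)$ has density $\frac1{x-a}+\frac1{b-x}$. If $S\subset T$ has Poincar\'e length $\ell$, put $\tau(S,T)=\tanh(\ell/4)$. This is M\"obius invariant and equals $|S|/|T|$ for concentric intervals. For $S\subset T\subset T'$,
\begin{equation}\label{tau}
|S|\le\tau(S,T)\,|T|,\qquad \tau(S,T')\le\tau(S,T)\,\tau(T,T').
\end{equation}
To see this, slide $S$ to the centre of $T$ keeping $\ell$ fixed, which can only increase the left sides. For the second inequality, first make $T$ and $T'$ concentric.

We say that $S$ is \emph{well inside} $T$ if $\tau(S,T)\le1-1/K$. In that case $\tau(S,T)\asymp|S|/\dist(S,\partial T)$.

\begin{fact}[\cite{MS}, Chapters II and IV]\label{koebe}
Let $f^n:T\to T'$ be a diffeomorphism with inverse $g$. Then:
\begin{itemize}
\item $\tau(g(S),T)\le\tau(S,T')$ for $S\subset T'$;
\item $|g''(y)/g'(y)|\le2/\dist(y,\partial T')$, so $g$ has bounded distortion on intervals well inside $T'$;
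\item on a compact subinterval of $T$, the minimum of $|Df^n|$ is attained at an endpoint.
\end{itemize}
\end{fact}

\begin{lem}\label{fold}
Let $S=(a,b)$ with $0<b<w^2$, and put $\rho=|S|/(w^2-b)$. Every component $S'$ of $\{x:x^2\in S\}$ satisfies
\[ |S'|\lesssim(\rho+\sqrt\rho)\,\dist(S',\pm w).\]
Consequently there is a uniform increasing function $\omega:[0,1)\to[0,1)$, with $\omega(t)\lesssim\sqrt t$, such that
\[ \tau(S',f^{-1}(U))\le\omega(\tau(S,U)) \]
whenever $S\subset U$ are intervals, $v\in U$, and $S'$ is a component of $f^{-1}(S)$.
\end{lem}
\begin{proof}
We have $|S'|\le2\min(|S|/\sqrt b,\sqrt{|S|})$, and the distance equals $w-\sqrt b$. If $b\ge w^2/2$, use the first bound and $w-\sqrt b\ge(w^2-b)/2w$. Otherwise use the second bound and $w-\sqrt b\ge w/4$. The last claim follows because $h$ is bi-Lipschitz.
\end{proof}

\paragraph{The top level.}
Let $f_+$ and $f_-$ be the inverse branches of $f$ with positive and negative values. Put $a_i=f_+^{2i}(0)$.

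\begin{lem}\label{toplevel}
The points $0<a_1<a_2<a_3<a_4<q$ are at distances $\gtrsim1$ from one another, and $W_1\subset(-a_1,a_1)$. If $T$ is an interval and $f^j(T)$ avoids $(-a_1,a_1)$ for $0\le j<m$, then $f^m$ has bounded distortion on $T$.
\end{lem}
\begin{proof}
If $f^2(0)$ were in $I$, we would have $B_1=W_1=I$ and $s_1=2$, contrary to (B). So $f(v)<-q$, and
\[ 2q\le f(q)-f(v)\lesssim v-q\lesssim q^2 .\]
Hence $q\gtrsim1$ and $v-q\gtrsim1$. The map $f^2$ is increasing on $[0,q]$ with image containing $[-q,q]$, so the $a_i$ are defined and increase. Each gap in the statement is mapped onto an interval of length at least $q$ by a bounded iterate of the Lipschitz map $f$, so it is $\gtrsim1$. The point $a_1$ returns to $I$ at time $2$ and $0$ does not, so $a_1\notin W_1$.

Let $E=[0,f_+(0)]$. The branch $f_+$ maps $(-q,v)$ into itself, and $E$ is well inside $(-q,v)$. So all iterates of $f_+$ have bounded distortion on $E$.

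Let $F=[-1,0]$. By Fact \ref{koebe}, $f'$ is first non-decreasing and then non-increasing on $F$. The same is then true of the mean slope of $f$ on $[-1,x]$, which is therefore at least $\min(f'(-1),1+v)\ge1+1/K$. Thus the lengths of $f_-^l(F)$ decay exponentially. Since $f'\gtrsim1$ on $f_-(F)$, all iterates of $f_-$ have bounded distortion on $F$.

For $1\le j\le m$ the interval $f^j(T)$ lies in $[-1,f_+(0)]$. Once it lies to the right of $0$, it stays in $E$, because $f([a_1,f_+(0)])=E$. So $f^m|T$ is composed of at most two single iterates of $f$ taken outside $(-a_1,a_1)$, the inverse of some $f_-^l|F$, and the inverse of some $f_+^{l'}|E$.
\end{proof}

\subsection{The principal nest}

Put $\tau_k=\tau(W_{k+1},W_k)$, with $\tau_k=0$ if $W_{k+1}$ is empty. Pull $W_k$ back along an orbit which ends at its first entry to $W_{k+1}$. None of the preimages contains $0$, since such a preimage would lie in $W_{k+1}$. So each landing map of $W_{k+1}$ extends to a diffeomorphism onto $W_k$. In particular
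\begin{equation}\label{land}
\tau(D',D)\le\tau_k\quad\text{for landing domains } D'\subset D \text{ of } W_{k+1} \text{ and } W_k .
\end{equation}

\begin{lem}\label{decay}
There is a uniform $\lambda<1$ such that $\tau_k\lesssim\lambda^k$.
\end{lem}
\begin{proof}
By Lemma \ref{toplevel}, $W_1$ is well inside $W_0$. By (\ref{land}) and Lemma \ref{fold}, $\tau_1\le\omega(\tau_0)$.

Let $k\ge2$ and $W_{k+1}\ne\emptyset$. Take the largest $n$ with $W_k\subset B_n$, so that $B_{n+1}\subset W_k$. By (B), the point $0$ does not return to $W_k$ before time $s_{n+1}$. Let $D$ be the landing domain of $W_k$ containing $f^{s_{n+1}}(0)$. The landing domain of $W_1$ containing $D$ lies in $I_*$, so (\ref{tau}) and (\ref{land}) give $\tau(D,I_*)\le\tau_1\cdots\tau_{k-1}$.

The interval $W_{k+1}$ is obtained by pulling $D$ back diffeomorphically into $O_{n+1}$ and taking the preimage under $f$. Hence
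\[ \tau_k\le\tau(W_{k+1},B_{n+1})\le\omega(\tau_1\cdots\tau_{k-1}).\]
This gives first $\tau_k\le\omega(\tau_1)\le1-1/K$ for all $k\ge2$, and then exponential decay.
\end{proof}

\paragraph{The conjugacy at a bounded level.}

\begin{prop}\label{tame}
For all $k\ge1$ and $t>0$ there is $m>0$, depending only on $k$, $t$ and uniform constants, with the following property. If $L\subset T$ are closed intervals, $L$ meets $X_k$, and $|L|\ge t|T|$, then $|H(L)|\ge m|H(T)|$.
\end{prop}
\begin{proof}
In this proof constants may depend on $k$. By inserting intermediate intervals, it is enough to treat $t=1-\epsilon$ for one small constant $\epsilon$.

Suppose that $f^n(T)\subset I$, and pull $I$ back along the orbit of $T$. The first preimage that contains $0$ lies in $W_1$, the second in $W_2$, and so on. Since $T$ meets $X_k$, fewer than $k$ preimages contain $0$. But $0\in f^j(T)$ for infinitely many $j$. So there is a last time $n$ with $f^n(T)\subset(-a_4,a_4)$; put $n=-1$ if there is no such time. Let $M>n$ be the first subsequent time at which $f^M(T)$ meets $(-a_1,a_1)$. Then $f^M(T)$ contains $[a_1,a_4]$ or its mirror image, say the former.

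If $n\ge0$, then $f^n(T)$ is well inside $I$. By Fact \ref{koebe} and Lemma \ref{fold}, each earlier image of $T$ is well inside the corresponding preimage of $I$. So the monotone stretches between the critical preimages have bounded distortion on the images of $T$. Lemma \ref{toplevel} covers the stretch from $n+1$ to $M$.

Thus $f^M|T$ is a composition of boundedly many maps, each of which is $f$ or a diffeomorphism of bounded distortion. Such a map increases the relative length of a subinterval by at most a bounded factor. For $f$ this holds because $|f(T')|\asymp|T'|\max_{T'}|x|$ for every interval $T'$. Therefore
\begin{equation}\label{rel}
\frac{|f^M(S)|}{|f^M(T)|}\lesssim\frac{|S|}{|T|}\qquad\text{for all intervals } S\subset T .
\end{equation}
The times $n$ and $M$ were defined topologically, so the same holds for $\hf^M$ on $H(T)$.

Apply (\ref{rel}) to the components of $T\setminus L$. For small $\epsilon$ it shows that $f^M(L)\supset[a_2,a_3]$. Hence $\hf^M(H(L))\supset[\hat a_2,\hat a_3]$. Now (\ref{rel}) for $\hf$ gives $|H(L)|/|H(T)|\gtrsim\hat a_3-\hat a_2\gtrsim1$.
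\end{proof}

\subsection{Reduction to a deep return map}

\paragraph{The choice of $V$.}
Fix a small uniform $\delta>0$. It is subject to finitely many smallness conditions below, none of which involves the constants of Proposition \ref{tame}. By Lemma \ref{decay} there is a uniform $N$ with $\tau_{N-1},\hat\tau_{N-1}\le\delta$. If $W_{N+1}$ is empty, then $X_{N+1}=[-1,1]$ and Theorem 1 follows from Proposition \ref{tame}. So assume that it is not. Put $V=W_N=(-w,w)$, let $R$ be the first return map to $V$, and let $c=R(0)$.

Extend $h$ to a $C^2$ diffeomorphism of $\mathbb R$ with comparable bounds. For a landing domain $D$ of $V$, let $g_D:V\to h^{-1}(D)$ be the inverse of the landing map followed by $h^{-1}$. The landing map extends onto $W_{N-1}$, and $|D|\le2\delta$. So by Fact \ref{koebe} it has bounded distortion, and
\begin{equation}\label{nonlin}
|g_D''/g_D'|\le\eta/|V|,\qquad\text{where }\eta\lesssim\delta .
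\end{equation}
On a return domain $J$ with $f(J)\subset D$ we have $R(x)=g_D^{-1}(x^2)$. Such a $D$ lies in the landing domain of $W_{N-1}$ that contains $v$. So by (\ref{land}), the interval $g_D(V)$ has $\rho\lesssim\delta$ in the notation of Lemma \ref{fold}. In particular $\tau(J,V)\lesssim\sqrt\delta$.

\begin{lem}\label{glue}
Let $\varphi$ be an increasing homeomorphism of $[-1,1]$ with $\varphi=H$ on $X_N$ and $\varphi\circ f=\hf\circ\varphi$ outside $V$. Suppose that $\varphi|V$ is uniformly qs and at bounded Poincar\'e distance from $H|V$. Then $\varphi$ is uniformly qs.
\end{lem}
\begin{proof}
The landing maps have bounded distortion. So $\varphi$ is uniformly qs on each landing domain $D$, and $|\varphi(L)|\asymp|H(L)|$ if $L\subset\overline D$ shares an endpoint with $D$. Hence $|\varphi(L)|\asymp|H(L)|$ for every closed interval $L$ that meets $X_N$.

Let $L$ be one half of a closed interval $T$. We must show that $|\varphi(T)|\lesssim|\varphi(L)|$, and we may assume that $T$ meets $X_N$. Let $S\subset T$ be a shortest interval that contains $L$ and meets $X_N$. Either $S=L$ or $S$ lies in the closure of a landing domain. So, by Proposition \ref{tame},
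\[ |\varphi(T)|\lesssim|H(T)|\lesssim|H(S)|\lesssim|\varphi(S)|\lesssim|\varphi(L)| .\]
\end{proof}

Taking $\varphi=H$, we see that it remains to prove that $H|V$ is uniformly qs. The lemma also provides a first approximation to $H$.

\begin{lem}\label{phi}
There is a uniformly qs map $\varphi$ as in Lemma \ref{glue} such that $\varphi(0)=0$ and $\varphi:V\to\hat V$ is uniformly bi-Lipschitz in the Poincar\'e metrics.
\end{lem}
\begin{proof}
The return domains are dense in $V$, their Poincar\'e lengths are less than $1$, and their endpoints belong to $X_{N+1}$. So we can cut $V$ at $0$ and at some of these endpoints into closed intervals $L$ of Poincar\'e length between $1$ and $3$.

Each $L$ meets $X_{N+1}$, and so do the closures of both components of $V\setminus L$. The shorter component has length comparable to $|L|$. By Proposition \ref{tame}, $|H(L)|\asymp\dist(H(L),\partial\hat V)$. Thus $H(L)$ has Poincar\'e length $\asymp1$.

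Let $\varphi:L\to H(L)$ be affine with respect to Poincar\'e length. The resulting map of $V$ is bi-Lipschitz and at bounded distance from $H$. It is qs: in M\"obius coordinates in which $V$ and $\hat V$ are $(0,\infty)$ and the midpoints are $1$, it has the quasiconformal extension $re^{i\theta}\mapsto\varphi(r)e^{i\theta}$, which fixes $\pm1$. Extend $\varphi$ to the landing domains by the dynamics, put $\varphi=H$ on $X_N$, and apply Lemma \ref{glue}.
\end{proof}

\subsection{Cells}

From now on, orders of pull-backs and landing domains refer to $R$. A \emph{cell of depth $n$} is a component of $R^{-n}(V)$. If $n\ge1$, it is compactly contained in a cell of depth $n-1$. The \emph{chain} of a cell $T$ of depth $n$ is the sequence $T_0=T,T_1,\dots,T_n=V$, where $T_j$ is the cell of depth $n-j$ containing $R^j(T)$.

\begin{lem}\label{children}
There is a finite or infinite sequence $t_0=0$, $t_1=1<t_2<\cdots$ such that the cells $V_k\ni0$ of depth $t_k$ have the following properties.
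\begin{enumerate}
\item[(a)] For $k\ge1$, the cell $U_k\ni c$ of depth $t_k-1$ is mapped diffeomorphically onto $V$ by $R^{t_k-1}$.
\item[(b)] $R^j(0)\notin V_k$ for $0<j<t_{k+1}$.
\end{enumerate}
If $k$ is the last index, we put $t_{k+1}=\infty$ and $V_{k+1}=\emptyset$.
\end{lem}
\begin{proof}
For $n\ge1$ let $r_n\le\infty$ be the first time $r\ge s_n$ with $f^r(0)\in V$. By (B), $r_1$ is the first return time to $V$.

Suppose that $r_n$ is finite. The pull-back of $V$ along the orbit from $f^{s_n}(0)$ to $f^{r_n}(0)$ is diffeomorphic and lies in $I_*$. Pulling it back into $O_n$ gives an interval around $v$ which $f^{r_n-1}$ maps diffeomorphically onto $V$. Its preimage under $f$ is a cell $C_n$ with $0\in C_n\subset B_n\cap V$.

The point $f^j(0)$ is outside $B_n$ for $0<j<s_{n+1}$, and outside $V$ for $s_{n+1}\le j<r_{n+1}$. So it is outside $C_n$ for $0<j<r_{n+1}$. Let $V_1,V_2,\dots$ be the distinct cells among the $C_n$. To get (b), take the last $n$ with $C_n=V_k$.
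\end{proof}

Let $\cP_k$ be the family of pull-backs of $V_k$ that are not contained in any pull-back of $V_{k+1}$. We record two properties.
\begin{itemize}
\item If $P\in\cP_k$ has order $m$, then $R^m:P\to V_k$ is a diffeomorphism. Indeed, by (b), a pull-back of $V_k$ of positive order that contains $0$ lies in $V_{k+1}$.
\item A landing domain of $V_{k+1}$ of order $m$ lies in a member of $\cP_k$ of order $m$. Otherwise it would lie in a pull-back of $V_{k+1}$ of smaller order.
\end{itemize}

\begin{lem}\label{sums}
Put $\sigma_k=\frac43\,3^{-k}$.
\begin{enumerate}
\item[(a)] Every cell $T\subsetneq V_k$ has $\tau(T,V_k)\le1/4$.
\item[(b)] If $P\in\cP_k$ has order $m$, then $\sum_{j=0}^m|P_j|\le\sigma_k|V|$.
\item[(c)] The chain of any cell has total length at most $2|V|$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $k=0$, the cell $T$ lies in a return domain. For $k\ge1$, the diffeomorphism $U_k\to V$ sends $T_1$ into a return domain, so $\tau(T_1,U_k)\lesssim\sqrt\delta$. By (\ref{nonlin}) and Lemma \ref{fold}, $\tau(T,V_k)\lesssim\delta^{1/4}$.

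(b) Let $m_1<\dots<m_l=m$ be the times $j\le m$ with $P_j\subset V_k$, and put $m_0=-1$. The cell $P_{m_i}$ is the smallest of $l-i+1$ nested members of $\cP_k$, the largest being $V_k$. By (a) and Fact \ref{koebe}, each of them has $\tau\le1/4$ in the preceding one. Hence $\tau(P_{m_i},V_k)\le4^{i-l}$, which proves the case $k=0$.

For $k\ge1$ we get $\tau(P_{m_i},V_{k-1})\le4^{i-l-1}$. The cells $P_j$ with $m_{i-1}<j\le m_i$ lie along the orbit of a landing domain of $V_k$, hence along the orbit of a member of $\cP_{k-1}$ of the same order. By Fact \ref{koebe}, (\ref{tau}) and induction on $k$, their total length is at most $4^{i-l-1}\sigma_{k-1}|V|$. The sum over $i$ is at most $\sigma_{k-1}|V|/3$.

(c) Take the largest $k$ such that some $T_j$ lies in $V_k$, and the last such $j$. The pull-back of $V_k$ of order $j$ containing $T$ belongs to $\cP_k$, so $|T_0|+\dots+|T_j|\le\sigma_k|V|$. Repeat with $T_{j+1}$, for which $k$ is smaller, and use $\sum\sigma_k=2$.
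\end{proof}

\section{Complexification of the return map}
\subsection{Extension of the branches}

\paragraph{Lenses.}
For $S=(a,b)$ and $0<\alpha\le\pi/2$, the \emph{lens} $\Lambda_\alpha(S)$ consists of the points $x+iy$ with $x\in S$ and
\[ \arctan\frac{|y|}{x-a}+\arctan\frac{|y|}{b-x}<\alpha .\]
It is bounded by two circular arcs which meet $S$ at the angle $\alpha$. Thus $\Lambda_{\pi/2}(S)$ is the disk on $S$, that is, with diameter $S$. Lenses are hyperbolic neighborhoods of $S$ in $\mathbb C\setminus(\mathbb R\setminus S)$. So the Schwarz lemma gives
\begin{equation}\label{schwarz}
\sqrt{\Lambda_\alpha(S)}\subset\Lambda_\alpha(\sqrt S)\qquad\text{for } S\subset(0,\infty).
\end{equation}

Lemma \ref{fold} has the following complement. \emph{If $\rho$ is small, each component of the preimage under $z^2$ of the disk on $S$ lies in the disk on an interval $S^*$ with $\tau(S^*,(-w,w))\lesssim\sqrt\rho$.} For $a>0$ this follows from (\ref{schwarz}). For $a\le0$ the preimage lies in $\{|z|<w\sqrt\rho\}$.

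\paragraph{Tangent extension.}
Extend each $g=g_D$ to the vertical strip over $V$ by
\[ g(x+iy)=g(x)+iy\,g'(x).\]
By (\ref{nonlin}), its dilatation at $x+iy$ is at most $(1+\eta|y|/|V|)^2\le\exp(|y|/|V|)$. For $S\subset V$, the two quotients in the definition of the lens are multiplied by at most the distortion of $g$ on $S$. Since $\arctan$ is concave,
\begin{equation}\label{tangent}
g(\Lambda_\alpha(S))\subset\Lambda_{\alpha'}(g(S)),\qquad \alpha'=\alpha\exp(\eta|S|/|V|),
\end{equation}
provided that $\alpha'\le\pi/2$. We take $\delta$ so small that $e^{3\eta}<\pi/2$.

\paragraph{Complex cells.}
Put $\gamma(x)=\frac12\dist(x,\partial V)$, and let $\bV$ be the rhombus $\{x+iy:x\in V,\ |y|<\gamma(x)\}$. Then $\Lambda_{1/4}(V)\subset\bV\subset\Lambda_1(V)$.

For a return domain $J$ with $f(J)\subset D$, let $\bJ$ be the component of $\{z:z^2\in g_D(\bV)\}$ containing $J$. Define $R(z)=g_D^{-1}(z^2)$ on its closure. The sets $g_D(\bV)$ lie in disjoint vertical strips, so the domains $\bJ$ are disjoint. By (\ref{tangent}) and the complement to Lemma \ref{fold}, $\bJ$ lies in the disk on an interval with $\tau\lesssim\sqrt\delta$ in $V$. Let $J^*$ be the concentric interval of twice the length. Then
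\begin{equation}\label{return}
\bJ\subset\Lambda_1(J^*),\qquad\tau(J^*,V)\lesssim\sqrt\delta,\qquad\overline\bJ\subset\Lambda_{1/4}(V).
\end{equation}

For a cell $T$ of depth $n$, let $\bT$ be the component of $R^{-n}(\bV)$ containing $T$. Components that miss the real line will not be used. The point $c$ is real and is not an endpoint of a cell. So, by induction, $\bT$ is a symmetric Jordan domain with piecewise smooth boundary, and $\bT\cap\mathbb R=T$. The map $R:\overline\bT\to\overline\bT_1$ is a homeomorphism if $0\notin T$, and otherwise a double cover branched at $0$. Complex cells are nested or disjoint exactly as the real ones are.

\subsection{Estimates of dilatation}

We write $\Dil$ for the maximal dilatation.

\begin{lem}\label{dil}
For $k\ge1$ the map $R^{t_k-1}:\bU_k\to\bV$ has bounded dilatation. The map $R:\bV_k\to\bU_k$, for $k\ge1$, and the maps $R^m:\bP\to\bV_k$, for $k\ge0$ and $P\in\cP_k$ of order $m$, have dilatation at most $\exp(K3^{-k})$.
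\end{lem}
\begin{proof}
The dilatation of $R^m$ at $z$ is at most $\exp\big(\sum_{j=1}^m|\im R^jz|/|V|\big)$, so we have to bound heights.

Suppose that $R^m$ maps a cell $T$ diffeomorphically onto $T_m$. Let $S\subset T_m$ be an interval, with preimages $S_j\subset T_j$. Apply (\ref{tangent}) and (\ref{schwarz}) alternately. By Lemma \ref{sums}(c), the angle grows in total by a factor of at most $e^{2\eta}$. Thus, if $z\in\bT$ and $R^mz\in\Lambda_1(S)$, then
\begin{equation}\label{height}
R^jz\in\Lambda_{\exp(2\eta)}(S_j)\quad\text{and}\quad|\im R^jz|\le|S_j|\qquad(0\le j\le m).
\end{equation}
With $S=V$ this gives the first claim, and the claim about $\cP_0$. It also gives the claim about $R|\bV_k$. Indeed $\tau(U_{k+1},U_k)\le1/4$ by Lemma \ref{sums}(a) and Fact \ref{koebe}, so $|U_k|\le4^{1-k}|V|$.

Next we show that
\begin{equation}\label{inside}
\bT\subset\Lambda_1(V_k)\qquad\text{for every cell } T\subsetneq V_k .
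\end{equation}
For $k=0$ this is clear. For $k\ge1$, the map $\bU_k\to\bV$ sends $\bT_1$ into some $\bJ$. By (\ref{return}) and (\ref{height}), $\bT_1\subset\Lambda_{\exp(2\eta)}(S_0)$ for an interval $S_0\supset T_1$ with $\tau(S_0,U_k)\lesssim\sqrt\delta$. Apply (\ref{tangent}) to the central branch, and then the complement to Lemma \ref{fold}. We find that $\bT$ lies in the disk on an interval with $\tau\lesssim\delta^{1/4}$ in $V_k$. This proves (\ref{inside}).

Finally let $k\ge1$, let $P\in\cP_k$ have order $m$, and let $z\in\bP$. Let $m'<m$ be the last time with $P_{m'}\subset V_k$, or $m'=-1$ if there is none. Then $P_{m'+1}$ is a landing domain of $V_k$, so it lies in a member of $\cP_{k-1}$ of the same order. By (\ref{inside}), $R^mz\in\Lambda_1(V_{k-1})$. So (\ref{height}) and Lemma \ref{sums}(b) bound the sum of the heights over $m'<j\le m$ by $\sigma_{k-1}|V|$.

If $m'\ge0$, then $P$ lies in a member of $\cP_k$ of order $m'$, and $R^{m'}z\in\Lambda_1(V_k)$ by (\ref{inside}). In the same way, the remaining heights add up to at most $\sigma_k|V|$.
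\end{proof}

\section{Quasiconformal equivalences}
\subsection{Definitions and the first equivalence}

We use the following classical results on quasiconformal (qc) maps. All bounds in them depend only on the given bounds.

\begin{fact}[\cite{Ah,LV}]\label{qc}
A qs map between intervals extends to a qs map of $\mathbb R$, and this extends to a qc map of $\mathbb C$ commuting with complex conjugation. Conversely, the restriction to $\mathbb R$ of such a qc map is qs. Rectifiable curves are removable for qc homeomorphisms. A qc map between quasidisks extends to the sphere by qc reflection. Normalized qc maps of the sphere with a common bound on dilatation form a compact family.
\end{fact}

\paragraph{Model maps.}
For $x+iy\in\bV$ let $t$ be the signed Poincar\'e distance from $0$ to $x$, and let $s=y/\gamma(x)$. Since $dt/dx\asymp1/\gamma(x)$, the chart $(t,s)$ is a uniformly qc map of $\bV$ onto the strip $|s|<1$. Use the same chart for $\hat\bV$, and let $\varphi$ be the map from Lemma \ref{phi}. For $p\in V$ define $\Phi_p:\bV\to\hat\bV$ by
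\[ \Phi_p(t,s)=\big(\varphi(t)+(1-|s|)\,d,\ s\big),\qquad d=H(p)-\varphi(p),\]
where $\varphi$ and $d$ are expressed in the Poincar\'e coordinate. The number $d$ is bounded, so $\Phi_p$ is uniformly qc. It satisfies $\Phi_p(p)=H(p)$, and its boundary values
\[ x\pm i\gamma(x)\mapsto\varphi(x)\pm i\hat\gamma(\varphi(x)) \]
do not depend on $p$. Put $\Phi=\Phi_0$.

\begin{defi}
An \emph{equivalence} on a cell $\bT$ of depth $n$ is a qc homeomorphism $G:\overline\bT\to\overline{\hat\bT}$ which commutes with complex conjugation, is increasing on $T$, and satisfies $\hat R^n\circ G=\Phi\circ R^n$ on $\partial\bT$. It \emph{respects} a smaller cell if it restricts to an equivalence on that cell.
\end{defi}

An equivalence agrees with $H$ at the endpoints of $T$. Its boundary values are a lift of those of $\Phi$ through a covering, so all equivalences on $\bT$ agree on $\partial\bT$. Hence the following three operations produce equivalences.
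\begin{itemize}
\item \emph{Replacement.} If $G$ respects $\bT$, replace it there by another equivalence on $\bT$. The new dilatation is at most the larger of the two. Respected cells not strictly contained in $\bT$ remain respected.
\item \emph{Pull-back.} If $R^m:\bT\to\bT_m$ is a homeomorphism and $G$ is an equivalence on $\bT_m$, take $\hat R^{-m}\circ G\circ R^m$ on $\bT$.
\item \emph{Lift.} If $G$ is an equivalence on $\bU_k$ with $G(c)=\hat c$, take the solution $\Gamma$ of $\hat R\circ\Gamma=G\circ R$ on $\bV_k$ that is increasing on $V_k$.
\end{itemize}
A pull-back or a lift respects the preimages of the cells respected by $G$.

If we extend $\Phi$ by reflection, its exterior part extends every equivalence on $\bV$ to a qc map of the plane. So equivalences on $\bV$ with bounded dilatation form a compact family, and they are uniformly qs on $V$.

\begin{prop}\label{first}
There is an equivalence $\Gamma_0$ on $\bV$, of bounded dilatation, which respects all cells of depth $1$.
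\end{prop}
\begin{proof}
\emph{Step 1: near the critical value.}
Extend $\hat h^{-1}\circ\varphi\circ h$ from $h^{-1}([-1,1])$ to a qs map $\psi$ of $\mathbb R$. Consider the landing domains $D$ (for $f$) that meet $f(V)$. For each of them $\psi\circ g_D=\hat g_D\circ\varphi$ on $V$.

The union of the sets $g_D(\bV)$ is $\{x+iy:|y|<\kappa(x)\}$, where $\kappa(g_D(x))=|g_D'(x)|\gamma(x)$ and $\kappa=0$ elsewhere. By (\ref{nonlin}), $\kappa$ is $1$-Lipschitz. So the shear $Z(x+iy)=x+iy+i\kappa(x)$ is uniformly bi-Lipschitz.

Let $E$ be a uniformly qc extension of $\psi$ to the upper half-plane. Define $\Psi=\hat Z\circ E\circ Z^{-1}$ on and above the graph of $\kappa$, and symmetrically on and below the graph of $-\kappa$. On $g_D(\bV)$ put $\Psi=\hat g_D\circ\Phi_c\circ g_D^{-1}$. Both formulas send $x+i\kappa(x)$ to $\psi(x)+i\hat\kappa(\psi(x))$. So $\Psi$ is a uniformly qc map of the plane. It fixes $0$, because $g_D(c)=0$ when $v\in D$.

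Define $\Theta$ by $\Theta(z)^2=\Psi(z^2)$, with $\Theta$ increasing on $\mathbb R$. It is uniformly qc, maps $V$ onto $\hat V$, and restricts to an equivalence on every $\bJ$. Moreover $\Theta=\varphi$ on $[-1,1]\setminus V$, since $\varphi\circ f=\hf\circ\varphi$ there. It remains to obtain the right boundary values on $\partial\bV$.

\emph{Step 2: the outer boundary.}
Let $\varphi^*$ be $\varphi$ on $V$ and $\Theta$ on $\mathbb R\setminus V$. It agrees with one uniformly qs map on $[-1,1]$ and with another outside $(-\frac12,\frac12)$, so it is uniformly qs. Let $\Omega$ be the sphere slit along $\overline V$. Define $\Xi:\Omega\to\hat\Omega$ to be $\Theta$ in the upper half-plane and a uniformly qc extension of $\varphi^*$ in the lower one. Its boundary values on the lower edge of the slit are given by $\varphi$.

Choose a qc map $A$ of $\Omega$ onto the upper half of $\bV$ which is the identity on the upper half of $\Lambda_{1/4}(V)$ and sends the point $x$ of the lower edge to $x+i\gamma(x)$. Such a map exists. In the coordinate $\zeta=\log\frac{w+z}{w-z}$, the domain $\Omega$ is the strip $0<\im\zeta<2\pi$, and the half-lens is $0<\im\zeta<\frac14$. The half-rhombus lies between the real axis and a Lipschitz graph with heights in $[\arctan\frac12,1]$. So $A$ can be taken bi-Lipschitz in $\zeta$. Up to scaling it is one fixed map.

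Put $\Gamma_0=\hat A\circ\Xi\circ A^{-1}$ on the upper half of $\bV$, and extend by symmetry. This map equals $\Phi$ on $\partial\bV$. By (\ref{return}) it equals $\Theta$ on every $\overline\bJ$.
\end{proof}

\subsection{The induction}

Call a cell \emph{$k$-visible} if it is not strictly contained in a pull-back of $V_k$.

\begin{prop}\label{induction}
For every $k$, including the one following the last index if there is one, there is an equivalence $G_k$ on $\bV$ which respects all $k$-visible cells. The dilatations $\Dil G_k$ are uniformly bounded.
\end{prop}
\begin{proof}
The only $0$-visible cell is $V$, and we take $G_0=\Phi$. Suppose that $G_k$ has been built and $V_k\neq\emptyset$.

\emph{Step 1: marking and lifting.}
We construct an equivalence $\Gamma_k$ on $\bV_k$ with the following property.
\begin{itemize}
\item[$(*)$] $\Gamma_k$ respects every $(k+1)$-visible cell $S\subsetneq V_k$ such that $S_1$ is $k$-visible.
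\end{itemize}
For $k=0$ this is Proposition \ref{first}. Let $k\ge1$. By Lemma \ref{children}(b), every cell containing $c$ of depth less than $t_{k+1}$ is $k$-visible. So $G_k$ respects $\bU_k$, and also $\bU_{k+1}$ if $k$ is not the last index.

In that case replace $G_k$ on $\bU_{k+1}$ by the pull-back of $\Phi_p$, where $p=R^{t_{k+1}}(0)$. The new map sends $c$ to $\hat c$, and by Lemma \ref{dil} the inserted piece has bounded dilatation. If $k$ is the last index, no change is needed. Indeed $c$ then never enters $V_k$, so it is a limit of endpoints of landing domains of $V_k$. These are $k$-visible, so $G_k(c)=\hat c$.

Let $\Gamma_k$ be the lift to $\bV_k$ of the resulting map on $\bU_k$. If $S\subsetneq V_k$ is $(k+1)$-visible, then $S_1$ is not strictly contained in $U_{k+1}$. This proves $(*)$. By Lemma \ref{dil},
\[ \Dil\Gamma_k\le\exp(K3^{-k})\max(\Dil G_k,K).\]

\emph{Step 2: filling-in.}
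List the members of $\cP_k$ so that each comes after those that contain it. Start with $G_k$, and for each $P$ in turn replace the current map on $\bP$ by the pull-back of $\Gamma_k$.

We claim that a $(k+1)$-visible cell $T$ is respected from the moment when all members of $\cP_k$ strictly containing it have been treated. The members of $\cP_k$ are themselves $(k+1)$-visible. So, by induction along the list, the claim also shows that each replacement is legitimate.

If no pull-back of $V_k$ strictly contains $T$, then $T$ is $k$-visible and $G_k$ respects it. Otherwise let $P$ be the smallest such pull-back, of order $m$. Since $T$ is $(k+1)$-visible, $P\in\cP_k$ and the cell $S=R^m(T)\subsetneq V_k$ is $(k+1)$-visible. By the minimality of $P$, the cell $S_1$ is $k$-visible. So by $(*)$ the map inserted in $\bP$ respects $T$. In both cases, later replacements occur in cells contained in $T$ or disjoint from it, and $T$ stays respected. This proves the claim.

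\emph{Step 3: the limit.}
By Lemma \ref{dil}, all maps obtained in Step 2 have dilatation at most $\max(\Dil G_k,\exp(K3^{-k})\Dil\Gamma_k)$. Let $G_{k+1}$ be the last of them, or the limit of a subsequence. It respects all $(k+1)$-visible cells, and
\[ \Dil G_{k+1}\le\exp(K3^{-k})\max(\Dil G_k,K).\]
Since $\sum3^{-k}$ converges, the dilatations are uniformly bounded.
\end{proof}

\paragraph{Proof of Theorem 1.}
Let $G$ be the last of the maps $G_k$, or the limit of a subsequence. A cell of depth at most $t_k$ is $k$-visible, so $G$ respects all cells. Hence $G=H$ at all endpoints of cells.

These endpoints are dense in $V$. Suppose that an interval $T\subset V$ contains none of them. Then every cell that meets $T$ contains $T$. By Fact \ref{top} there are $x,y\in T$ and $n<m$ with $R^nx=R^my=0$. The pull-back of $V_k$ of order $m$ containing $y$ also contains $x$. So $R^{m-n}(0)\in V_k$ for every index $k$, contrary to Lemma \ref{children}(b).

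Therefore $H|V=G|V$, and this map is uniformly qs. Lemma \ref{glue}, applied to $H$, shows that $H$ is uniformly qs on $[-1,1]$. \hfill$\Box$

\end{document}
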